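\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title[Mapping tori and their infinite cyclic covers]{Mapping tori of polynomially growing free group automorphisms, and their infinite cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a free-by-cyclic group with polynomially growing monodromy. A theorem of Cashen and Levitt says that the kernel of an epimorphism $G\to\Z$ either is free of an explicit finite rank, or virtually maps onto a free group of infinite rank, and it tells which case occurs. We give a short proof by looking at the infinite cyclic cover of a single $2$--complex. In the first case the cover retracts onto a graph. The second case follows from comparing the diagonals of two triangular matrices.
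\end{abstract}

\maketitle

\section{Introduction}

The mapping torus of an automorphism $\alpha$ of the free group $\F_n$ is the group
\[G_\alpha=\langle \F_n,t\mid t^{-1}gt=\alpha(g)\text{ for }g\in\F_n\rangle.\]
Killing $\F_n$ maps it onto $\Z$ with finitely generated kernel. By analogy with bundles over the circle, an epimorphism with this property is called a \emph{fibration}, and its kernel a \emph{fiber}.

A group may fiber in many ways, and one would like to know all of them. For $3$--manifold groups they are described by the Thurston norm \cite{Thu}. For the groups $G_\alpha$, see Dowdall, Kapovich, and Leininger \cite{DKL} for a dynamical approach and Kielak \cite{Kie} for an algebraic one. Suppose that $\alpha$ is \emph{polynomially growing}: for each $g$, the length of $\alpha^j(g)$ is bounded by a polynomial in $j$. In this case Cashen and Levitt found a complete answer.

\begin{theorem}[{\cite[Theorem 1.1]{CL}}]\label{main}
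Suppose that $n\ge2$ and that $\alpha\in\Aut(\F_n)$ is polynomially growing. One can find an integer $k\ge1$ and a list $t_1,\dots,t_{n-1}$ of elements of $G_\alpha\setminus\F_n$, repetitions allowed, so that the following holds for every epimorphism $\varphi\colon G_\alpha\to\Z$.
\begin{itemize}
\item When $\varphi$ kills one of the $t_i$, a finite index subgroup of $\ker\varphi$ maps onto the free group $\F_\infty$ of countably infinite rank.
\item Otherwise $\ker\varphi$ is free of rank
\[r=1+\frac1k\sum_{i=1}^{n-1}|\varphi(t_i)|.\]
\end{itemize}
One may take for $k$ the least positive integer such that $\alpha^k$ acts unipotently on $H_1(\F_n)$.
\end{theorem}

The proof in \cite{CL} computes the Bieri--Neumann--Strebel (BNS) invariant of certain graphs of groups, and then of hierarchies. It studies $\ker\varphi$ by induction along a hierarchy, through its actions on Bass--Serre trees. The map onto $\F_\infty$ is constructed in four cases, and the rank is found by a further induction. Funke and Kielak \cite[Section 6]{FK} later used the theorem to relate the BNS invariant to the $L^2$--torsion polytope.

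Our purpose is to give a simpler proof, in which BNS invariants, actions on trees, and these inductions do not appear. It relies on two outside results, both of which are also used in \cite{CL}. One is the triangular form of Bestvina, Feighn, and Handel (Theorem \ref{BFH}). The other is the theorem of Stallings \cite{Sta} and Swan \cite{Swa} that a torsion-free, virtually free group is free.

The key observation is that, when a triangular map has as few edges as possible, \emph{every vertex is the origin of at least two edges} (Lemma \ref{two}). The $t_i$ are then just the circles swept out by the vertices in the topological mapping torus. If $\varphi$ kills none of them, the associated cover consists of lines and strips, and we count these. If $\varphi$ kills one, the lifted map has the eigenvalue $1$ more often on edges than on vertices, and this produces homology in the cover.

Several ingredients have antecedents. The annuli that unwrap to our strips are a topological form of the splittings in \cite{CL}, and we pass from $\alpha^k$ to $\alpha$ as is done there. The eigenvalue count is in the spirit of the determinant formula for the Alexander polynomial, see \cite[Theorem E]{DGT}. The idea of turning homology of an infinite cyclic cover into a free quotient is due to Howie \cite[Section 2]{How}; see also Button \cite[Theorem 2.3]{But}, who applied it to mapping tori.

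Section \ref{sec:covers} proves the form of Howie's criterion that we need, and Section \ref{sec:tori} proves Theorem \ref{main}. In Section \ref{sec:bns} we also recover the version for real-valued homomorphisms, \cite[Theorem 5.2]{CL}. The results of \cite{CL} on general graphs of groups are neither used nor reproved.

\section{Infinite cyclic covers}\label{sec:covers}

Let $X$ be a finite $2$--complex whose $2$--cells are attached along edge paths, and let $Y\to X$ be a connected infinite cyclic cover with deck group $\langle s\rangle$. The cellular chain groups $C_i(Y)$ are finitely generated free modules over $\Lambda=\Z[s^{\pm1}]$. All tensor products are over $\Lambda$. Tensoring with the field of fractions $\Q(s)$ preserves exact sequences.

\begin{lemma}[after Howie]\label{howie}
If $H_1(Y)\otimes\Q(s)\ne0$, then $\pi_1(Y)$ maps onto $\F_\infty$.
\end{lemma}

\begin{proof}
By hypothesis there are a closed edge path $\gamma$ in $Y$ and a $\Lambda$--linear map $c\colon C_1(Y)\to\Q(s)$ that vanishes on boundaries but not on $\gamma$. After scaling, $c$ takes values in $\Lambda$ and $c(\gamma)$ has non-zero constant term. Write $c=\sum_j c_js^j$. The $c_j$ are integer-valued cocycles, and they are the translates of $c_0$, since $c_j(s^jx)=c_0(x)$. They have finite support because $Y$ has finitely many orbits of edges. So, for large $N$, the supports of the $c_j$ with $j\in N\Z$ are disjoint, and no $2$--cell has edges from two of them in its boundary.

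Consider the free group on letters $y_j$, $j\in N\Z$. Label an oriented edge $e$ in the support of such a $c_j$ by $y_j^{c_j(e)}$, and label all other edges by $1$. The boundary of a $2$--cell involves at most one letter, with exponent sum $0$. Reading labels thus defines a homomorphism on $\pi_1(Y)$. The exponent sum of $y_j$ along $s^j\gamma$ is $c_0(\gamma)\ne0$, so every letter occurs in some element of the image. The image is therefore a countable free group that is not finitely generated.
\end{proof}

\section{Mapping tori of polynomially growing automorphisms}\label{sec:tori}

\subsection{UPG automorphisms}\label{sec:upg}

An automorphism of $\F_n$ is \emph{UPG} if it is polynomially growing and acts unipotently on $H_1(\F_n)$.

\begin{definition}
Let $\Gamma$ be a finite connected graph whose edges are oriented and totally ordered. A map $f\colon\Gamma\to\Gamma$ is \emph{triangular} if it fixes every vertex and sends each edge $e$ to a path $e\,u_e$, where $u_e$ is a reduced closed path, possibly trivial, made of edges lower than $e$. It \emph{represents} $\alpha$ if it induces the outer class of $\alpha$ under some identification $\pi_1(\Gamma)\cong\F_n$. We write $m(v)$ for the number of edges starting at the vertex $v$, a loop being counted once.
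\end{definition}

\begin{theorem}[{\cite[Corollary 5.7.6 and Theorem 5.1.8]{BFH}}]\label{BFH}
A polynomially growing automorphism of $\F_n$ has a positive power that is UPG. A UPG automorphism is represented by a triangular map.
\end{theorem}

\begin{lemma}\label{two}
Let $n\ge2$, and let $f\colon\Gamma\to\Gamma$ have the fewest edges among the triangular maps representing $\alpha\in\Aut(\F_n)$. Then $m(v)\ge2$ for every vertex $v$.
\end{lemma}

\begin{proof}
Suppose $m(v)\le1$. Since $n\ge2$, some edge at $v$ is not a loop. Let $e$ be the lowest such edge, let $p=e^{\pm1}$ be $e$ traversed away from $v$, and let $q\colon\Gamma\to\Gamma/e$ collapse $e$. A homotopy inverse $\iota$ of $q$ sends each edge $d\ne e$ to $p^{-a}d\,p^{b}$, where $a$ (respectively $b$) is $1$ if $d$ starts (respectively ends) at $v$, and $0$ otherwise. The map $f'=qf\iota$ represents $\alpha$, fixes all vertices, and satisfies
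\[f'(d)=u^{-a}\,d\;q(u_d)\,u^{b},\qquad\text{where } u=q(f(p))=q(u_e)^{\pm1}.\]
We check that $f'$ is triangular once these paths are reduced, which contradicts minimality. We may assume that $u_e$ is non-trivial. Only two kinds of edges $d$ could cause trouble: those that start at $v$, and those that end at $v$ and are lower than $e$. The latter are loops by the choice of $e$, so in either case $d$ starts at $v$.

If there is such a $d$, it is the only edge starting at $v$, so $e$ ends at $v$ and $u_e$ is based at $v$. The first edge of $u_e$ is lower than $e$, so it is a loop, and must be $d^{\pm1}$. Thus $d$ is a loop and is the only edge at $v$ below $e$. It follows that $u_d$ is trivial and $u_e$ is a power of $d$. Hence $f'(d)=u^{-1}du$ reduces to $d$.
\end{proof}

Until Section \ref{sec:proof} we assume that $\alpha$ is UPG, with $n\ge2$, and we fix $f$ as in Lemma \ref{two}. The group $G=G_\alpha$ is the fundamental group of
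\[X=\Gamma\times[0,1]\,/\,(x,1)\sim(f(x),0).\]
Each vertex $v$ sweeps out a circle $t_v$ in $X$. We use the same name for an element of $G\setminus\F_n$ in the corresponding conjugacy class. As
\[\sum_v(m(v)-1)=-\chi(\Gamma)=n-1,\]
we may \emph{define $t_1,\dots,t_{n-1}$ by listing each $t_v$ exactly $m(v)-1$ times}. By Lemma \ref{two}, every $t_v$ is in the list.

\subsection{The rank of the fiber}

For an edge $e$ from $v$ to $w$, the $2$--cell $e\times[0,1]$ is attached along
\[t_v\cdot e\cdot(u_e\,t_w^{-1})\cdot e^{-1}.\]
Together with $e$, it forms an annulus $A_e$ whose boundary circles are glued to $t_v$ and to $t_wu_e^{-1}$. So $X$ is built from the disjoint circles $t_v$ by attaching the annuli $A_e$ along their boundaries, in increasing order.

\begin{proposition}\label{strips}
If a homomorphism $\varphi\colon G\to\R$ kills no $t_i$, its kernel is free. If moreover $\varphi(G)=\Z$, the kernel has rank $1+\sum_i|\varphi(t_i)|$.
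\end{proposition}

\begin{proof}
Let $Y\to X$ be the cover with fundamental group $\ker\varphi$. Since no $\varphi(t_v)$ is $0$, each circle $t_v$ unwraps to a family of lines, and each annulus $A_e$ to a family of strips $\R\times[0,1]$. Call the lifts of $e$ that cross a strip its \emph{rungs}. A strip deformation retracts onto the union of its two sides and one rung. Perform this retraction in all strips over the highest edge, then in all strips over the next one, and so on. The rungs that are kept have their endpoints on the lines, which never move. Thus $Y$ deformation retracts onto a graph, consisting of all the lines and one rung from each strip. In particular $\ker\varphi$ is free.

If $\varphi(G)=\Z$, there are $|\varphi(t_v)|$ lines over $t_v$, and $|\varphi(t_v)|$ strips over $A_e$ for each $e$ starting at $v$. Collapsing each line to a point gives a finite connected graph, homotopy equivalent to $Y$, with Euler characteristic
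\[\sum_v(1-m(v))\,|\varphi(t_v)|=-\sum_i|\varphi(t_i)|.\qedhere\]
\end{proof}

\subsection{Infinitely generated kernels}

\begin{proposition}\label{eigen}
If an epimorphism $\varphi\colon G\to\Z$ kills some $t_i$, its kernel maps onto $\F_\infty$.
\end{proposition}

\begin{proof}
Let $Y\to X$ be the cover with fundamental group $\ker\varphi$, and let $s$ be the deck transformation corresponding to $1\in\Z$. Let $\hat\Gamma\subset Y$ be the preimage of $\Gamma\times\{0\}$; it need not be connected. Following the lifts of the segments $\{x\}\times[0,1]$ defines a lift $\hat f\colon\hat\Gamma\to\hat\Gamma$ of $f$ that commutes with $s$, and $Y$ is the mapping torus of $\hat f$.

The vector spaces $D_i=C_i(\hat\Gamma)\otimes\Q(s)$ have bases given by one lift $\hat v$ of each vertex of $\Gamma$ and one lift $\hat e$ of each edge. If $e$ starts at $v$, then
\[\hat f(\hat v)=s^{\varphi(t_v)}\hat v,\qquad \hat f(\hat e)=s^{\varphi(t_v)}\hat e+(\text{a combination of lower edges}).\]
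Let $V$ be the non-empty set of vertices with $\varphi(t_v)=0$. The eigenvalue $1$ of $\hat f$ has algebraic multiplicity $|V|$ on $D_0$, and $\sum_{v\in V}m(v)>|V|$ on $D_1$. The boundary map $\partial$ embeds $D_1/\ker\partial$ into $D_0$ and commutes with $\hat f$. So $1$ is an eigenvalue of $\hat f$ on the finite-dimensional space $\ker\partial=H_1(\hat\Gamma)\otimes\Q(s)$, and $1-\hat f$ is not surjective there. The exact sequence of a mapping torus,
\[H_1(\hat\Gamma)\xrightarrow{\ 1-\hat f\ }H_1(\hat\Gamma)\longrightarrow H_1(Y),\]
now gives $H_1(Y)\otimes\Q(s)\neq0$, and Lemma \ref{howie} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Let $\alpha$ be polynomially growing, and let $k\ge1$ be least such that $\alpha^k$ is UPG. The subgroup $G'=\langle\F_n,t^k\rangle\cong G_{\alpha^k}$ has index $k$ in $G_\alpha$. Take the elements $t_i\in G'\setminus\F_n$ defined in Section \ref{sec:upg}.

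Let $\varphi\colon G_\alpha\to\Z$ be an epimorphism with kernel $K$, and write $\varphi(G')=d\Z$ with $d\ge1$. Then $K'=K\cap G'$ has index $k/d$ in $K$, and it is the kernel of the epimorphism $\varphi/d\colon G'\to\Z$.

If $\varphi$ kills some $t_i$, then $K'$ maps onto $\F_\infty$ by Proposition \ref{eigen}. If not, $K'$ is free of rank $1+\frac1d\sum_i|\varphi(t_i)|$ by Proposition \ref{strips}. The group $K$ is then finitely generated, torsion-free, and virtually free, so it is free \cite{Sta}. By Schreier's index formula, its rank $r$ satisfies
\[\frac kd\,(r-1)=\frac1d\sum_{i=1}^{n-1}|\varphi(t_i)|,\]
which is the required formula. \qed

\subsection{Examples}

The first example shows both cases of the theorem.

\begin{example}
Let $\Gamma$ be a rose with edges $a<b$, and let $f(a)=a$, $f(b)=ba$. The list consists of the stable letter $t$ alone, so $\ker\varphi$ is free of rank $1+|\varphi(t)|$ for every epimorphism $\varphi\colon G\to\Z$ with $\varphi(t)\ne0$. If $\varphi(t)=0$, the kernel is generated by the elements $x_j=b^{-j}tb^j$, subject to the relations $[x_j,x_{j+1}]=1$. Killing the $x_j$ with $j$ odd maps it onto $\F_\infty$.
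\end{example}

The second shows why one should first minimize the number of edges.

\begin{example}
Let $\Gamma$ consist of a loop $a$ at $v$, a loop $b$ at $w$, and an edge $e$ from $v$ to $w$. Let $f$ fix $a$ and $b$ and send $e$ to $eb$. This triangular map represents the identity, and $m(w)=1$. We have $G=\langle a,b\rangle\times\langle t_v\rangle$, and $t_w$ is conjugate to $t_vb$. An epimorphism with $\varphi(t_v)=1$ and $\varphi(b)=-1$ is a fibration, although it kills $t_w$.
\end{example}

\section{The BNS invariant}\label{sec:bns}

Let $G$ be a finitely generated group, and consider non-zero homomorphisms $\varphi\colon G\to\R$ up to positive scaling. The class $[\varphi]$ lies in the BNS invariant $\Sigma(G)$ when the elements with $\varphi(g)\ge0$ span a connected subgraph of the Cayley graph. The choice of finite generating set does not matter. We use three standard facts.
\begin{enumerate}
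\item The set $\Sigma(G)$ is open in the sphere of all classes \cite[Theorem A]{BNS}.
\item If $G'<G$ has finite index, then $[\varphi]\in\Sigma(G)$ if and only if $[\varphi|_{G'}]\in\Sigma(G')$ \cite[Proposition B1.11]{Str}.
\item If $\varphi(G)=\Z$ and $[\varphi]\in\Sigma(G)$, then $\ker\varphi$ is an increasing union of conjugates of one finitely generated subgroup \cite[Proposition 4.3]{BNS}.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 5.2]{CL}}]
Let $G=G_\alpha$ be as in Theorem \ref{main}, with the elements $t_i$ of Section \ref{sec:proof}. A non-zero homomorphism $\varphi\colon G\to\R$ satisfies $[\varphi]\in\Sigma(G)$ if and only if it kills no $t_i$. In that case $\ker\varphi$ is free.
\end{theorem}

\begin{proof}
By (2) and the Stallings--Swan theorem we may assume that $\alpha$ is UPG. The assertion about freeness is then contained in Proposition \ref{strips}.

Suppose that $[\varphi]\in\Sigma(G)$ and $\varphi(t_i)=0$. Rational classes are dense among the classes that kill $t_i$, so by (1) we may assume $\varphi(G)=\Z$. By (3), there is a uniform bound on the number of generators needed for a finitely generated quotient of $\ker\varphi$. This contradicts Proposition \ref{eigen}.

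Now suppose that $\varphi$ kills no $t_i$. We push paths upwards, much as in \cite[Lemma 2.1]{CL}. In the universal cover $\tilde X$, choose a vertex $x_v$ over each vertex $v$, and give $gx_v$ the \emph{height} $\varphi(g)$. For a suitable finite generating set of $G$, the surjection $gx_v\mapsto g$ sends adjacent vertices to equal or adjacent vertices of the Cayley graph. So it suffices to show that the vertices of non-negative height span a connected subgraph of $\tilde X$.

Each vertex $x$ lies on a line covering some $t_v$, along which the height changes by $\varphi(t_v)\neq0$ at every step. Let $R_x$ be the ascending ray from $x$ in this line. Write $x\sim y$ if, for every $C$, some edge path with all vertices of height at least $C$ joins $R_x$ to $R_y$. This is an equivalence relation, and vertices on the same line are equivalent.

We claim that the endpoints $x,y$ of any lift of an edge $e$ of $\Gamma$ are equivalent. We may assume this for the edges lower than $e$. The lift is a rung of a strip, whose sides consist of lifts of lower edges and of circles $t_v$. Hence the corresponding endpoints $x',y'$ of any other rung of that strip satisfy $x'\sim x$ and $y'\sim y$. These rungs are the translates of the first by the powers of a conjugate of some $t_v$, so they reach arbitrarily large heights. Thus $x\sim y$.

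All vertices are therefore equivalent, and taking $C=0$ gives the required connectedness.
\end{proof}

\end{document}
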